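\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\boldsymbol{t}}

\begin{document}
\title[L\"owner reductions by counting degrees]{L\"owner reductions of
dispersionless hierarchies by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Takebe, Teo and Zabrodin that one
variable reductions of the dKP and dToda hierarchies are described by the
chordal and radial L\"owner equations together with a system of
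hydrodynamic type. Given the L\"owner equation, each Lax equation says that
a Laurent polynomial is zero. Counting degrees shows that it is enough to
test this at one point, the value of the driving function.
\end{abstract}
\maketitle

\section{Introduction}

Let $G(w,\lambda)=e^{\phi(\lambda)}w+O(1)$ map the exterior of the unit
disc conformally onto a domain with a growing slit. L\"owner \cite{Lo}
found the law of this growth. With the denominator cleared, his
\emph{radial} equation is
\begin{equation}\label{intro1}
(w-\sigma)\,\frac{\pa G}{\pa\lambda}
=\frac{\pa\phi}{\pa\lambda}\,(w+\sigma)\,w\frac{\pa G}{\pa w},
\end{equation}
where the driving function $\sigma=\sigma(\lambda)$ is the point of the
unit circle that goes to the tip. For maps
$H(w,\lambda)=w+u_2(\lambda)w^{-1}+\ldots$ of the upper half plane one has
instead the \emph{chordal} equation, with driving function $U=U(\lambda)$:
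\begin{equation}\label{intro2}
(w-U)\,\frac{\pa H}{\pa\lambda}
=\frac{\pa u_2}{\pa\lambda}\,\frac{\pa H}{\pa w}.
\end{equation}

Gibbons and Tsarev \cite{GT1,GT2} met \eqref{intro2} in their study of
reductions of the Benney equations, which belong to the dispersionless KP
(dKP) hierarchy. Takebe, Teo and Zabrodin \cite{TTZ} established the
following result for the dispersionless Toda (dToda) hierarchy. Lax
functions that depend on the times through a single function
$\lambda(\bt)$, and are not stationary, solve the hierarchy if and only if
they obey \eqref{intro1} and
\begin{equation}\label{intro3}
\frac{\pa\lambda}{\pa t_n}=\xi_n(\lambda)\frac{\pa\lambda}{\pa t_0},
\qquad
\xi_n=\left.w\frac{\pa\mB_n}{\pa w}\right|_{w=\sigma},
\end{equation}
where $\mB_n$ generates the $n$-th flow. They proved the corresponding
statement for dKP and \eqref{intro2} as well. These results are
Propositions 5.1, 5.5, 5.6 and 5.11 of \cite{TTZ}, and we reprove all four
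in Section~\ref{sec:red}.

Three methods have been used for such statements. In
\cite{MMAM,Manas,TT06} solutions are built from an $S$-function. The proof
in \cite{TTZ}, taken up in \cite{TT08,ATZ}, passes through the tau function
and the Grunsky coefficients, and relies on the equivalence of the Hirota
and Lax forms of the hierarchy. The simplest earlier proof known to us, and
the closest to ours, is that of Carlet, Lorenzoni and Raimondo
\cite[Proposition~1]{CLR}, who treat dToda in another gauge and take the
existence of a hydrodynamic system as part of the definition of a reduction.
They read the L\"owner equation off the lowest Lax equation, and so do we.
Their main step is then a closed formula for $\pa\mB_n/\pa\lambda$. It is
obtained by applying the L\"owner equation to a power of the Lax function,
moving the truncation past the L\"owner kernel, and dividing polynomials.
An analogous calculation at $w=0$ is needed for the negative flows.

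The present proof dispenses with this step. The derivative
$\pa\mB_n/\pa\lambda$ is never computed, because it enters multiplied by
$w-\sigma$ and we put $w=\sigma$. Lemma~\ref{lem:rad}, a comparison of
leading terms, shows that this substitution loses nothing. All we use about
the higher $\mB_n$ is that they are Laurent polynomials whose flows preserve
the form of the Lax functions, which is true because the hierarchy is well
defined. Thus positive and negative flows are handled together. The same
lemma also identifies the kernel in \eqref{intro1}.

Two of the ideas involved are old. For analytic Lax functions, evaluation at
a critical point is the usual way to see that hydrodynamic equations are
\emph{necessary}; see \cite{GT2} and \cite[Proposition~5]{CLR}. Determining
a rational function from its behaviour at the marked points is standard for
Lax functions of a prescribed global form; see \cite{Kr} and
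\cite[Section~2.2]{Ta}. Our point is that together they make the evaluation
\emph{sufficient}, for arbitrary formal series. No result from the
literature is used in the proofs.

\section{L\"owner equations}

We work with formal Laurent series in $w$ over $\mathbb{C}$. In a series at
infinity, $O(w^k)$ stands for terms of degree at most $k$; in a series at
the origin, for terms of degree at least $k$. Series of either kind form a
field containing the Laurent polynomials. Coefficients depend differentiably
on $\lambda$ (holomorphically, if $\lambda$ is complex), and a prime always
means $\pa/\pa\lambda$ at fixed $w$.

\subsection{Radial L\"owner equation}
Put $D=w\,\pa/\pa w$. Consider pairs $\bL=(\mL,\tL)$ of a series at infinity
and a series at the origin, of the form
\begin{equation}\label{pair}
\mL=rw+u_1+u_2w^{-1}+\ldots,\qquad
\tL^{-1}=rw^{-1}+\tilde u_1+\tilde u_2w+\ldots,
\end{equation}
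with $r=e^{\phi}$. An equation for pairs is to hold in both components. The
radial L\"owner equation for a family $\bL(w,\lambda)$ is
\begin{equation}\label{radial}
(w-\sigma)\,\bL'=\phi'\,(w+\sigma)\,D\bL .
\end{equation}

Call a pair $\bX=(X,\tilde X)$ \emph{tangent} to $\bL$, with weight
$\kappa\in\mathbb{C}$, if
\[
X/D\mL=\kappa+O(w^{-1}),\qquad \tilde X/D\tL=-\kappa+O(w).
\]
Tangent pairs form a vector space. The leading terms of $\mL$ and $\tL$ are
$e^{\phi}w$ and $e^{-\phi}w$, so the derivative $\pa\bL$ in any parameter is
tangent, with weight $\pa\phi$.

\begin{lemma}\label{lem:rad}
Let $\bX$ be tangent with weight $\kappa$, and let $\sigma\in\mathbb{C}$. If
$(w-\sigma)\bX=P\,D\bL$ for a Laurent polynomial $P$, then
$P=\kappa(w+\sigma)$.
\end{lemma}

\begin{proof}
The first component gives $P=\kappa w+O(1)$ at infinity. The second gives
$P=\kappa\sigma+O(w)$ at the origin.
\end{proof}

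\subsection{Chordal L\"owner equation}
Here there is a single series at infinity,
\begin{equation}\label{single}
\mL=w+u_2w^{-1}+u_3w^{-2}+\ldots,
\end{equation}
and the equation is
\begin{equation}\label{chordal}
(w-U)\,\mL'=u_2'\,\pa_w\mL .
\end{equation}
Since $\pa_w\mL=1+O(w^{-2})$, the role of Lemma~\ref{lem:rad} will be played
by the fact that a polynomial which is $O(1)$ at infinity is constant.

\section{Dispersionless hierarchies}

We recall the Lax equations \cite{TT95} in the normalization of \cite{TTZ},
together with the standard check that they respect the form of the Lax
functions. A subscript such as ${\ge0}$ selects the corresponding powers
of $w$.

\subsection{Dispersionless KP hierarchy}
The series \eqref{single} depends on $t_1=x,t_2,t_3,\ldots$, and the
equations are
\[
\pa_{t_n}\mL=\{\mB_n,\mL\},\qquad \mB_n=(\mL^n)_{\ge0},\qquad
\{f,g\}=\pa_wf\,\pa_{t_1}g-\pa_{t_1}f\,\pa_wg .
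\]
Both sides are $O(w^{-1})$ for any $\mL$ of the form \eqref{single}, because
$\{\mB_n,\mL\}=\{\mB_n-\mL^n,\mL\}$ and $\mB_n-\mL^n=O(w^{-1})$.

\subsection{Dispersionless Toda hierarchy}
The pair \eqref{pair} depends on $t_n$, $n\in\mathbb{Z}$. The equations, for
$n\ne0$, are
\[
\pa_{t_n}\bL=\{\mB_n,\bL\},\qquad
\{f,g\}=Df\,\pa_{t_0}g-\pa_{t_0}f\,Dg,
\]
where
\[
\mB_n=(\mL^n)_{>0}+\tfrac12(\mL^n)_0\quad(n>0),\qquad
\mB_n=(\tL^n)_{<0}+\tfrac12(\tL^n)_0\quad(n<0).
\]

Both sides are tangent for any $\bL$ of the form \eqref{pair}. Indeed, put
$b=\frac12(\mL^n)_0$ if $n>0$ and $b=-\frac12(\tL^n)_0$ if $n<0$. Then
$\mB_n$ is $-b+O(w^{-1})$ at infinity and $b+O(w)$ at the origin, up to a
summand $\mL^n$ or $\tL^n$ respectively, which drops out of the bracket.
Hence
\begin{align*}
\{\mB_n,\mL\}&=\{-b+O(w^{-1}),\mL\}=\bigl(\pa_{t_0}b+O(w^{-1})\bigr)D\mL,\\
\{\mB_n,\tL\}&=\{b+O(w),\tL\}=\bigl(-\pa_{t_0}b+O(w)\bigr)D\tL .
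\end{align*}

\section{One variable reductions of dispersionless hierarchies}
\label{sec:red}

From now on the Lax functions are obtained from a family with parameter
$\lambda$ by substituting a function $\lambda(\bt)$. We write
$\lambda_n=\pa\lambda/\pa t_n$. All arguments take place at one fixed $\bt$
and involve only first derivatives. In particular, no regularity is asked of
the driving functions.

\subsection{One variable reduction of dKP hierarchy}
By the chain rule, the difference of the two sides of the $n$-th Lax
equation is
\[
E_n:=\pa_{t_n}\mL-\{\mB_n,\mL\}
=(\lambda_n-\lambda_1\pa_w\mB_n)\,\mL'+\lambda_1\mB_n'\,\pa_w\mL .
\]
If \eqref{chordal} holds, then $(w-U)E_n=P_n\,\pa_w\mL$ with the polynomial
\[
P_n=u_2'\,(\lambda_n-\lambda_1\pa_w\mB_n)+\lambda_1(w-U)\mB_n' .
\]
Putting $\chi_n(\lambda)=(\pa_w\mB_n)(U)$, we have
\begin{equation}\label{valueKP}
P_n(U)=u_2'\,(\lambda_n-\chi_n\lambda_1).
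\end{equation}

\begin{proposition}\label{KP1}
Let $\mL(w,\lambda(\bt))$ solve the dKP hierarchy. Wherever
$\pa_{t_1}\mL\ne0$, we have $u_2'\ne0$, the chordal L\"owner equation
\eqref{chordal} holds with $U(\lambda)=u_3'/u_2'$, and
$\lambda_n=\chi_n\lambda_1$ for all $n$.
\end{proposition}

\begin{proof}
By assumption $\lambda_1\ne0$ and $\mL'\ne0$. As $\mB_2=w^2+2u_2$, the
equation $E_2=0$ is \eqref{chordal} with $U=\lambda_2/(2\lambda_1)$. It
forces $u_2'\ne0$, and its coefficient of $w^{-1}$ gives $U=u_3'/u_2'$.
Finally, $E_n=0$ gives $P_n=0$, and we apply \eqref{valueKP}.
\end{proof}

\begin{proposition}\label{KP2}
If $\mL(w,\lambda)$ satisfies \eqref{chordal} and
$\lambda_n=\chi_n\lambda_1$ for all $n$, then $\mL(w,\lambda(\bt))$ solves
the dKP hierarchy.
\end{proposition}

\begin{proof}
Since $E_n=O(w^{-1})$, the polynomial $P_n$ is $O(1)$, hence constant. It is
zero by \eqref{valueKP}, so $E_n=0$.
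\end{proof}

\subsection{One variable reduction of dToda hierarchy}
The chain rule now gives
\begin{equation}\label{defect}
\bE_n:=\pa_{t_n}\bL-\{\mB_n,\bL\}
=(\lambda_n-\lambda_0D\mB_n)\,\bL'+\lambda_0\mB_n'\,D\bL .
\end{equation}
If \eqref{radial} holds with $\sigma\ne0$, then
$(w-\sigma)\bE_n=P_n\,D\bL$ with the Laurent polynomial
\[
P_n=\phi'\,(w+\sigma)(\lambda_n-\lambda_0D\mB_n)
+\lambda_0(w-\sigma)\mB_n' .
\]
Putting $\xi_n(\lambda)=(D\mB_n)(\sigma)$, we have
\begin{equation}\label{valueT}
P_n(\sigma)=2\sigma\phi'\,(\lambda_n-\xi_n\lambda_0).
\end{equation}

\begin{proposition}\label{T1}
Let $\bL(w,\lambda(\bt))$ solve the dToda hierarchy. Wherever
$\pa_{t_0}\bL\ne0$, we have $\phi'\ne0$, both Lax functions satisfy the
radial L\"owner equation \eqref{radial} with
$\sigma(\lambda)=u_1'/(2r')\ne0$, and $\lambda_n=\xi_n\lambda_0$ for all
$n\neq0$.
\end{proposition}

\begin{proof}
By assumption $\lambda_0\ne0$ and $\bL'\ne0$. As $\mB_1=rw+u_1/2$, the
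equation $\bE_1=0$ reads
\[
(w-\sigma)\,\bL'=r^{-1}\mB_1'\,D\bL,\qquad \sigma=\lambda_1/(r\lambda_0).
\]
Lemma~\ref{lem:rad} gives $r^{-1}\mB_1'=\phi'(w+\sigma)$, so this is
\eqref{radial}. It forces $\phi'\ne0$, and the constant term of $\mB_1'$
gives $\sigma=u_1'/(2r')$. If $\sigma$ were zero, then $\tL'/D\tL=\phi'$,
whereas this series begins with $-\phi'$. Finally, $\bE_n=0$ gives $P_n=0$,
and we apply \eqref{valueT}.
\end{proof}

\begin{proposition}\label{T2}
If $\bL(w,\lambda)$ satisfies \eqref{radial} with $\sigma\ne0$ and
$\lambda_n=\xi_n\lambda_0$ for all $n\neq0$, then $\bL(w,\lambda(\bt))$
solves the dToda hierarchy.
\end{proposition}

\begin{proof}
Since $\bE_n$ is tangent, $P_n=\kappa(w+\sigma)$ by Lemma~\ref{lem:rad}. We
have $\kappa=0$ by \eqref{valueT}, so $\bE_n=0$.
\end{proof}

\begin{remark}
Proposition 5.11 of \cite{TTZ} starts from a single solution $G$ of
\eqref{intro1}, with $\lambda$ and $\phi$ real and $|\sigma|=1$, and takes
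$\bL=(G,1/K)$ with $K(w)=\overline{G(1/\bar w)}$. This is a special case of
Proposition~\ref{T2}. Indeed, the pair has the form \eqref{pair}, and
conjugating \eqref{intro1} gives
\[
(w^{-1}-\sigma^{-1})K'=-\phi'\,(w^{-1}+\sigma^{-1})DK .
\]
After multiplication by $-\sigma w$ this is \eqref{intro1} for $K$, and
hence it holds for $1/K$. The times there are subject to
$t_{-n}=-\bar t_n$. This only means that $\pa_{t_n}$ and
$\pa_{t_{-n}}=-\pa_{\bar t_n}$ are Wirtinger derivatives, for which
\eqref{defect} is unchanged.

The speeds in \cite{TTZ} are written with the Faber polynomials
$(\mL^n)_{\ge0}$ and $(\tL^{-n})_{\le0}$, $n>0$. These differ from $\mB_n$
and $\mB_{-n}$ by terms independent of $w$, so the speeds agree with ours.
\end{remark}

\begin{remark}
The proofs in \cite{TTZ} assume $u_2'\ne0$, $\lambda_1\ne0$ for dKP and
$\phi'\ne0$, $\lambda_0\ne0$ for dToda. These conditions imply the ones in
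Propositions~\ref{KP1} and~\ref{T1}. Some such condition is needed, since a
constant $\lambda(\bt)$ turns any family into a solution. Ours fails only at
stationary points: where $\pa_{t_0}\bL=0$, all the brackets $\{\mB_n,\bL\}$
vanish, and so do all the $\pa_{t_n}\bL$. The same applies to dKP.
\end{remark}

\appendix
\section{Examples}

We illustrate the cancellation in $P_n$ on two solutions taken from the
appendix of \cite{TTZ}.

\subsection{Chordal case}
Let $\mL=w+\lambda^2/(w-2\lambda)$, so that $u_2=\lambda^2$, $U=3\lambda$
and $\mB_3=w^3+3\lambda^2w+6\lambda^3$. Then
\begin{align*}
P_3&=2\lambda\bigl(\lambda_3-3\lambda_1(w^2+\lambda^2)\bigr)
+6\lambda\lambda_1(w-3\lambda)(w+3\lambda)\\
&=2\lambda\,(\lambda_3-30\lambda^2\lambda_1).
\end{align*}
This is independent of $w$, and $\chi_3=30\lambda^2$.

\subsection{Radial case}
Let $\mL=e^{\lambda}(w+\sigma)^2/w$ and $\tL=\sigma^2/\mL$ with a constant
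$\sigma\ne0$. Then $\phi=\lambda$,
$\mB_2=e^{2\lambda}(w+\sigma)(w+3\sigma)$ and
$\mB_{-1}=e^{\lambda}(w^{-1}+\sigma^{-1})$. One finds
\[
P_2=(w+\sigma)\bigl(\lambda_2-6\sigma^2e^{2\lambda}\lambda_0\bigr),\qquad
P_{-1}=(w+\sigma)\bigl(\lambda_{-1}+\sigma^{-1}e^{\lambda}\lambda_0\bigr),
\]
in agreement with Lemma~\ref{lem:rad}. The speeds are
$\xi_2=6\sigma^2e^{2\lambda}$ and $\xi_{-1}=-\sigma^{-1}e^{\lambda}$.

\end{document}
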